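\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmletter}{Theorem}
\renewcommand*{\thethmletter}{\Alph{thmletter}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Rigid hyperbolic towers and the countable models of the theory of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the countable groups with the first order theory of a non-abelian free group are as hard to classify as arbitrary countable structures: this theory is Borel complete, and so is the theory of every non-cyclic torsion-free hyperbolic group. To each graph we associate an infinite hyperbolic tower, such that the injective homomorphisms between these towers are, up to conjugation, exactly the embeddings between the graphs. It also follows that every group is the outer automorphism group of an elementarily free group.
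\end{abstract}

\section{Introduction}

By the solution of Tarski's problem, due to Kharlampovich and Myasnikov (\cite{KM06}) and Sela (\cite{Sel06}), the non-abelian free groups are models of a single complete theory $T_{fg}$. The models of this theory are called \emph{elementarily free groups}. As long as they are finitely generated, they can be listed (see \cite{Sel06} and \cite{LPS13}):

\begin{fact}
The finitely generated models of $T_{fg}$ are precisely the non-abelian groups that can be built from the trivial group as a hyperbolic tower.
\end{fact}

This leaves the problem of classifying the \emph{countable} models. There are continuum many of them, because $T_{fg}$ has no prime model (\cite{Nie03}). One of them is homogeneous and contains all finitely generated models as elementary subgroups (\cite{KMS20}, \cite{GLS24}). Kharlampovich and Natoli (\cite{KN24}) took up the description of countable models and proved that those whose abelian subgroups are cyclic are unions of chains of hyperbolic towers. None of this tells us when two such groups are isomorphic, or whether reasonable complete invariants exist.

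The standard way to make this question precise goes back to Friedman and Stanley (\cite{FS89}). A class of countable structures is \emph{Borel complete} if its isomorphism problem is at least as hard as that of any other such class. For torsion-free abelian groups, Borel completeness was a long-standing problem that was solved by Paolini and Shelah (\cite{PS24}). Laskowski and Ulrich (\cite{LU26}) recently sharpened this to the complete theory of the free abelian group of infinite rank. For non-abelian free groups, as far as we are aware, it was not even known whether isomorphism of countable models is a Borel relation. Our main result settles the question, and not only for free groups:

\begin{thmletter}
\label{A}
Let $T$ be the theory $T_{fg}$ or, more generally, the complete theory of a non-cyclic torsion-free hyperbolic group. Then $T$ is faithfully Borel complete. Moreover, embeddability and elementary embeddability between countable models of $T$ are complete analytic quasi-orders.
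\end{thmletter}

For the class of all countable groups, the statement about isomorphism is in \cite{FS89} and the one about embeddability is due to Williams (\cite{Wil14}). We deduce Theorem \ref{A} from a rigidity statement which holds in all cardinalities. We write $\ad_g$ for the map $h\mapsto ghg^{-1}$.

\begin{thmletter}
\label{B}
Let $\Gamma$ be a non-cyclic torsion-free hyperbolic group. One can associate, in a functorial way, to each graph $X$ an elementary extension $M(X)$ of $\Gamma$ of cardinality $\max(|X|,\aleph_0)$, and to each embedding of graphs $\iota\colon X\to Y$ an elementary embedding $\iota_*\colon M(X)\to M(Y)$, such that the following holds. Every injective homomorphism $M(X)\to M(Y)$ is equal to $\ad_g\circ\,\iota_*$ for a unique $g\in M(Y)$ and a unique embedding $\iota\colon X\to Y$.
\end{thmletter}

Every group is the outer automorphism group of some group (\cite{Mat89}). Theorem \ref{B} allows us to prescribe the first order theory of the latter:

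\begin{thmletter}
\label{C}
Let $T$ be as in Theorem \ref{A}. Every group $Q$ is isomorphic to $\Out(M)$ for a model $M$ of $T$, which can be chosen countable if $Q$ is countable. In every infinite cardinality, $T$ has a model whose only injective endomorphisms are the inner automorphisms.
\end{thmletter}

The usual way to encode a graph in a group is to label elements by their orders or by the roots they have. This is not available in a tower, since an elementary extension adds no roots. The floors of a tower cannot serve as labels either. Building on \cite{LPS13}, Br\"uck (\cite{Bru16}) showed that they are far from canonical, because a closed surface of genus two can be cut into a floor in different ways. On the other hand, he was able to control all competing tower structures by one observation: a piece of a small surface that lies in a floor must cover the surface of that floor, and the Euler characteristic leaves almost no room for this.

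We take both halves of this as our starting point. Instead of the floors, we use the closed surfaces of genus two themselves, and we label an element by the number of such surfaces in which it is a non-separating simple curve. Adding floors along the element raises this number at will. Br\"uck's covering argument shows that the labels of the other old elements do not change. We then use the labels to destroy the unwanted embeddings one at a time. This last device is familiar from realisation theorems for endomorphism rings (see \cite{GT12}), and the use of commensurating maps to control outer automorphisms is as in \cite{Min09} and \cite{MO10}.

Section \ref{groups} collects what we need about hyperbolic groups, surfaces and towers, and Section \ref{logic} does the same for model theory and Borel reducibility. In Section \ref{pages}, we introduce the labels and determine how they behave when a floor is added. The towers of Theorem \ref{B} are constructed in Section \ref{construction}. Theorems \ref{A} and \ref{C} are derived in Section \ref{consequences}.

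\section{Hyperbolic groups and hyperbolic towers}
\label{groups}

\subsection{Hyperbolic groups}

From now on, \emph{hyperbolic group} means non-cyclic torsion-free word-hyperbolic group. In such a group, the centraliser of a non-trivial element is infinite cyclic. Hence the centre is trivial, roots are unique, and a non-trivial element is an $N$-th power for only finitely many $N$.

The following finiteness theorem was stated by Gromov.

\begin{fact}[\cite{RS94}, \cite{Del95}]
\label{finiteness}
Let $K$ be a finitely presented one-ended group. A hyperbolic group contains only finitely many conjugacy classes of subgroups isomorphic to $K$.
\end{fact}

Two non-trivial elements are \emph{commensurable} if a non-zero power of one of them is conjugate to a non-zero power of the other. We need the torsion-free hyperbolic case of the description of commensurating homomorphisms.

\begin{fact}[{\cite{MO10}, \cite[Theorem 7.1]{AMS16}}]
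\label{commensurating}
Let $H$ be a non-cyclic subgroup of a hyperbolic group $\Delta$ and $\varphi\colon H\to\Delta$ an injective homomorphism. If $\varphi(h)$ is commensurable with $h$ in $\Delta$ for all $h\in H\setminus\{1\}$, then $\varphi$ is the restriction of an inner automorphism of $\Delta$.
\end{fact}

A \emph{homogeneous quasimorphism} on a group is a real-valued function $q$ such that $q(gh)-q(g)-q(h)$ is bounded and $q(g^n)=nq(g)$ for all $n\in\Z$. Such a function is constant on conjugacy classes.

\begin{fact}[{\cite[Separation Theorem]{CF10}}]
\label{quasimorphism}
If $g$ and $h$ are non-trivial, non-commensurable elements of a hyperbolic group, there is a homogeneous quasimorphism $q$ on this group with $q(g)=1$ and $q(h)=0$.
\end{fact}

\subsection{Surface groups}

We write $[x,y]=xyx^{-1}y^{-1}$ and fix the presentation
\[
S=\langle x,y,s,t\mid [x,y]=[s,t]\rangle
\]
of the fundamental group of the closed orientable surface of genus two. The element $s$ is represented by a non-separating simple closed curve. It is not a proper power and generates a malnormal subgroup. Cutting along this curve gives a twice punctured torus $\Sigma$. It satisfies $\chi(\Sigma)=-2$ and
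\[
\pi_1(\Sigma)=\langle x,y,s_1,s_2\mid [x,y]=s_1s_2\rangle,\qquad s_1=s,\quad s_2=ts^{-1}t^{-1}.
\]

\begin{fact}[{\cite[Theorem III.2.6]{MS84}}]
\label{dual}
Suppose that the fundamental group of a closed orientable hyperbolic surface acts on a simplicial tree which is not a point, minimally, without inversions and with cyclic edge stabilisers. Then this tree is equivariantly isomorphic to the tree dual to a finite family of disjoint, homotopically non-trivial, simple closed curves.
\end{fact}

Parallel curves are allowed here. The vertex stabilisers are the conjugates of the fundamental groups of the \emph{pieces} into which the curves cut the surface, and the edge stabilisers are generated by the conjugates of the curves.

\subsection{Hyperbolic floors}

We only need floors with a single surface. For the general definition of floors and towers, see \cite{Per11} or \cite[Section 2]{Bru16}.

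\begin{defi}
A group $G'$ is a \emph{hyperbolic floor} over a subgroup $G$ if it is the fundamental group of a graph of groups of the following kind. There are two vertices. One carries $G$, the other carries the fundamental group $P$ of a compact connected surface with non-empty boundary, which is a once punctured torus or has Euler characteristic at most $-2$. For each boundary component, there is one edge between the two vertices, carrying the group of this component. In addition, we require a retraction $G'\to G$ under which $P$ has non-abelian image.
\end{defi}

The following is a special case of Sela's theorem that a tower over a non-abelian group is an elementary extension of it. The converse of that theorem is due to Perin (\cite{Per11}).

\begin{fact}[\cite{Sel06}, \cite{Sel09}; see also \cite{LPS13}, \cite{GLS24}]
\label{elementary}
Let $G\leq G'$ be hyperbolic groups. If $G'=G\ast\Z$, or if $G'$ is a hyperbolic floor over $G$, then $G$ is an elementary subgroup of $G'$.
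\end{fact}

All our floors are of one type. For an element $u$ of infinite order in a group $G$, put
\[
G[u]=G\ast_{u=s}S=\langle G,x,y,t\mid [x,y]=[u,t]\rangle .
\]
We say that $G[u]$ is obtained by \emph{gluing a surface along $u$}.

\begin{lem}
\label{floor}
If $G$ is hyperbolic and $u\in G\setminus\{1\}$, then $G\ast\Z$ and $G[u]$ are hyperbolic and are elementary extensions of $G$.
\end{lem}

\begin{proof}
Both groups are torsion-free. An amalgam of hyperbolic groups over a cyclic subgroup that is malnormal in one of the factors is hyperbolic (\cite{BF92}, \cite{KM98}), and so is $G\ast\Z$. By Fact \ref{elementary}, it remains to show that $G[u]$ is a floor over $G$.

Cutting the surface along $s$ exhibits $G[u]$ as a graph of groups with vertex groups $G$ and $\pi_1(\Sigma)$ and with two edges, which identify $s_1$ with $u$ and $t^{-1}s_2t$ with $u^{-1}$. Choose $v\in G$ not commuting with $u$. Then $x\mapsto u$, $y\mapsto v$, $t\mapsto v$ defines a retraction onto $G$, and it maps $\pi_1(\Sigma)$ onto the non-abelian group $\langle u,v\rangle$.
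\end{proof}

\section{Model-theoretic basics}
\label{logic}

Let $G$ be an elementary subgroup of $G'$. Two finite tuples of $G$ that are conjugate in $G'$ are conjugate in $G$, and an element of $G$ that is an $N$-th power in $G'$ is one in $G$. If $G$ is finitely generated with trivial centre, its centraliser in $G'$ is trivial. We also recall that each member of a directed system of elementary embeddings is elementary in the direct limit. These remarks will be used without further reference.

The groups with underlying set $\N$ form a Polish space, and the models of a theory $T$ form a Borel subset of it. Likewise, the graphs with vertex set $\N$ form a Polish space. A \emph{Borel reduction} from graphs to models of $T$ is a Borel map $\Phi$ such that $X\cong Y$ if and only if $\Phi(X)\cong\Phi(Y)$. It is \emph{faithful} if, for every isomorphism-invariant Borel set $\mathcal{B}$ of graphs, the closure of $\Phi(\mathcal{B})$ under isomorphism is Borel. The theory $T$ is \emph{(faithfully) Borel complete} if there is a (faithful) Borel reduction from graphs to its models. In that case every class of countable structures reduces to the models of $T$, and isomorphism between them is not a Borel relation. An analytic quasi-order is \emph{complete} if every analytic quasi-order on a Polish space is the preimage of it under a Borel map. For details, see \cite{FS89} and \cite{Gao09}.

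Our graphs are simple and undirected, and they may be empty. Subgraphs are always induced, and an embedding is an isomorphism onto a subgraph.

\begin{fact}
\label{graphs}
\begin{enumerate}
\item Embeddability between graphs with vertex set $\N$ is a complete analytic quasi-order (\cite{LR05}).
\item Every group is the automorphism group of a graph, which can be chosen countable if the group is countable (\cite{dG59}, \cite{Sab60}).
\item In every infinite cardinality, there is a graph whose only self-embedding is the identity (see \cite{PT80}).
\end{enumerate}
\end{fact}

\section{Labelling elements by surfaces}
\label{pages}

In this section, we define the labels and prove the two statements on which the construction rests. Theorem \ref{nonewpages} says that gluing a surface changes only the intended label. Proposition \ref{separating} tells us where to glue.

\subsection{Pages}

We think of several surfaces that share a curve as the pages of a book.

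\begin{defi}
Let $w$ be an element of a group $G$. A \emph{page of $w$ in $G$} is the image of an injective homomorphism $S\to G$ that sends $s$ to $w$. We denote the number of pages of $w$ in $G$ by $\nu_G(w)$.
\end{defi}

Pages are counted as subgroups, not up to conjugacy. So every injective homomorphism $f\colon G\to G'$ satisfies
\begin{equation}
\label{monotone}
\nu_G(w)\leq\nu_{G'}(f(w)).
\end{equation}
If we glue $k$ surfaces along $u$, then $u$ has at least $k$ pages in the resulting group.

\begin{lem}
\label{finitelymany}
A non-trivial element $w$ of a hyperbolic group $G$ has only finitely many pages in $G$.
\end{lem}

\begin{proof}
We work in the hyperbolic group $G[w]=G\ast_{w=s}S$. For a page $R$ of $w$ in $G$, let $K_R=\langle R,S\rangle$. By the normal form theorem, $K_R=R\ast_{w=s}S$ and $K_R\cap G=R$. Thus all the groups $K_R$ are isomorphic to $S\ast_{s=s}S$. This group is finitely presented, and it is one-ended because it is an amalgam of one-ended groups over an infinite subgroup. By Fact \ref{finiteness}, it suffices to show that $gK_Rg^{-1}=K_{R'}$ implies $R=R'$.

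Let $e$ be the base edge of the Bass-Serre tree of $G\ast_{w=s}S$. Its stabiliser is $\langle w\rangle$. The minimal subtree of $K_R$ is the union of the $K_R$-translates of $e$, and similarly for $R'$. As $g$ maps the first of these trees onto the second, we have $ge=he$ for some $h\in K_{R'}$. Hence $g\in h\langle w\rangle\subseteq K_{R'}$. It follows that $K_R=K_{R'}$, and intersecting with $G$ gives $R=R'$.
\end{proof}

The next proof adapts the covering argument of \cite[Theorem 4.5]{Bru16} to closed surfaces.

\begin{thm}
\label{nonewpages}
Let $G$ be a hyperbolic group and $w\in G\setminus\{1\}$. Suppose that $G'=G\ast\Z$, or that $G'=G[u]$ and $w$ is conjugate in $G'$ neither to $u$ nor to $u^{-1}$. Then every page of $w$ in $G'$ is contained in $G$.
\end{thm}

\begin{proof}
Let $R$ be a page of $w$ in $G'$. If $G'=G\ast\Z$, then $R$ lies in a conjugate of $G$ by Kurosh's theorem. This conjugate contains $w$, so it is $G$ itself.

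Now let $G'=G[u]$, and let $\mathcal{T}$ be the Bass-Serre tree of the floor described in the proof of Lemma \ref{floor}. Each edge of $\mathcal{T}$ joins a \emph{surface vertex}, whose stabiliser is conjugate to $\pi_1(\Sigma)$, to a translate of the vertex $v$ with stabiliser $G$. Edge stabilisers are conjugates of $\langle u\rangle$. The edges at a surface vertex correspond equivariantly to the boundary components of the universal cover of $\Sigma$. In particular, no non-trivial element fixes two of them.

Assume first that $R$ fixes a vertex $p$. Since $R$ is not free, $p$ is not a surface vertex. If $p\neq v$, the path from $v$ to $p$ passes through a surface vertex and is fixed by $w$, which is impossible. So $p=v$ and $R\leq G$, as claimed.

We will show that the remaining case cannot occur. Suppose that $R$ fixes no vertex, and let $\mathcal{T}_R$ be its minimal subtree. By Fact \ref{dual}, this tree is dual to a family of curves on the closed surface of genus two. Let $p$ be a surface vertex of $\mathcal{T}_R$, let $K$ be its stabiliser in $R$ and let $\Sigma_p$ be the corresponding piece, so that $K=\pi_1(\Sigma_p)$. We identify the stabiliser of $p$ in $G'$ with $\pi_1(\Sigma)$ and denote by $\hat\Sigma$ the cover of $\Sigma$ with fundamental group $K$.

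The boundary curves of $\Sigma_p$ correspond to the $K$-orbits of edges of $\mathcal{T}_R$ at $p$, and they generate the stabilisers in $K$ of these edges. Therefore they are freely homotopic to pairwise distinct closed boundary components of $\hat\Sigma$. Their sum vanishes in
\[
H_1(\Sigma_p;\Z/2)=H_1(K;\Z/2)=H_1(\hat\Sigma;\Z/2).
\]
In a connected surface, a non-empty union of boundary circles can be null-homologous modulo $2$ only if the surface is compact. So $\hat\Sigma\to\Sigma$ has finite degree $d$, and
\[
\chi(\Sigma_p)=\chi(\hat\Sigma)=d\cdot\chi(\Sigma)=-2d .
\]
The Euler characteristics of all the pieces are non-positive and add up to $-2$. Hence $d=1$ and all other pieces are annuli. This has two consequences. Firstly, $R$ contains the full $G'$-stabiliser of each surface vertex of $\mathcal{T}_R$. Secondly, the stabiliser in $R$ of any other vertex of $\mathcal{T}_R$ fixes an edge of $\mathcal{T}_R$.

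The element $w$ fixes $v$ and preserves $\mathcal{T}_R$. So it fixes the shortest path from $v$ to $\mathcal{T}_R$. If this path ends at a surface vertex, it is not a point and $w$ fixes its last edge. If it does not, $w$ fixes an edge of $\mathcal{T}_R$ by the second consequence. In both cases, $w$ fixes an edge of $\mathcal{T}$ adjacent to a surface vertex of $\mathcal{T}_R$. By the first consequence, the stabiliser $\langle gug^{-1}\rangle$ of this edge lies in $R$. As $w$ is not a proper power in $R$, we obtain $w=gu^{\pm1}g^{-1}$, contrary to our assumption.
\end{proof}

\subsection{Separating homomorphisms}

We call two homomorphisms $f,\pi\colon G\to\Delta$ \emph{conjugate} if $f=\ad_g\circ\,\pi$ for some $g\in\Delta$.

\begin{prop}
\label{separating}
Let $f,\pi_1,\ldots,\pi_r\colon G\to\Delta$ be injective homomorphisms between hyperbolic groups, and assume that $f$ is conjugate to none of the $\pi_j$. Then there is $h\in G\setminus\{1\}$ such that, for every $j$, the element $f(h)$ is conjugate in $\Delta$ neither to $\pi_j(h)$ nor to $\pi_j(h)^{-1}$.
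\end{prop}

\begin{proof}
We may assume $r\geq1$. Fact \ref{commensurating}, applied to $f\circ\pi_j^{-1}$ on $\pi_j(G)$, gives $h_j\in G\setminus\{1\}$ such that $f(h_j)$ and $\pi_j(h_j)$ are not commensurable. By Fact \ref{quasimorphism}, there is a homogeneous quasimorphism $q_j$ on $\Delta$ which is $1$ on $f(h_j)$ and $0$ on $\pi_j(h_j)$. Consider the $2r$ homogeneous quasimorphisms
\[
q_j\circ f+q_j\circ\pi_j\qquad\text{and}\qquad q_j\circ f-q_j\circ\pi_j
\]
on $G$. It is enough to find an element $h$ on which none of them vanishes.

If $\psi$ is one of these functions, the linear form $L_\psi(e)=\sum_i e_i\psi(h_i)$ on $\Z^r$ is non-zero, because $\psi(h_j)=1$ for some $j$. Choose $e\in\Z^r$ outside the kernels of all these forms. Then
\[
\psi\bigl(h_1^{Ne_1}\cdots h_r^{Ne_r}\bigr)=N\,L_\psi(e)+O(1)\qquad\text{as }N\to\infty .
\]
So $h=h_1^{Ne_1}\cdots h_r^{Ne_r}$ has the required property for large $N$.
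\end{proof}

\section{Constructing the towers}
\label{construction}

\subsection{A special case: one automorphism}

Let us first see how to destroy a single non-inner automorphism $f$ of a hyperbolic group $G$. By Proposition \ref{separating}, there is $u\in G$ such that $w=f(u)$ is not conjugate to $u^{\pm1}$. The number $\nu_G(w)$ is finite, and we glue $\nu_G(w)+1$ surfaces along $u$. The result is an elementary extension $G'$ of $G$. By Theorem \ref{nonewpages}, the element $w$ has gained no pages, so $\nu_{G'}(u)>\nu_{G'}(w)$. In view of \eqref{monotone}, $f$ does not extend to an injective endomorphism of $G'$.

Of course, the new floors bring new automorphisms, such as Dehn twists. So this step has to be repeated infinitely often, and later steps must not spoil earlier ones. We also have to carry it out for all graphs at once, without destroying the maps that come from embeddings of graphs.

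\subsection{Towers indexed by graphs}

Fix a hyperbolic group $\Gamma$ with a finite presentation. For a graph $X$, let $F(X)$ be the free group on its vertices and put
\[
M_0(X)=\Gamma\ast F(X).
\]
An embedding $\iota\colon X\to Y$ induces a homomorphism $\iota_*\colon M_0(X)\to M_0(Y)$, which is the identity on $\Gamma$ and agrees with $\iota$ on the vertices.

Suppose that $M_n$ and the maps $\iota_*$ have been defined. To pass to $M_{n+1}$, we need a finite graph $A_n$, a non-trivial element $u_n\in M_n(A_n)$, given as a word in the generators, and an integer $k_n\geq1$. These will be chosen in Section \ref{choice}. The group $M_{n+1}(X)$ is obtained from $M_n(X)$ by gluing $k_n$ surfaces along $\alpha_*(u_n)$ for every embedding $\alpha\colon A_n\to X$. That is, for each index $\tau=(n,\alpha,j)$ with $1\leq j\leq k_n$, we add generators $x_\tau,y_\tau,t_\tau$ and the relation
\begin{equation}
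\label{relation}
[x_\tau,y_\tau]=[\alpha_*(u_n),t_\tau].
\end{equation}
We extend $\iota_*$ by sending the generators with index $(n,\alpha,j)$ to those with index $(n,\iota\alpha,j)$. This respects the relations, and $(\kappa\iota)_*=\kappa_*\iota_*$ continues to hold. Finally, $M(X)$ denotes the direct limit of the groups $M_n(X)$.

\begin{lem}
\label{chain}
Let $B\subseteq Y$ be finite graphs and $l\leq n$. The natural map $M_l(B)\to M_n(Y)$ is injective, and there is a chain of hyperbolic groups
\[
M_l(B)=G_0\leq G_1\leq\ldots\leq G_r=M_n(Y)
\]
in which each $G_{p+1}$ is $G_p\ast\Z$ or $G_p[\alpha_*(u_i)]$ for some $i<n$ and some embedding $\alpha\colon A_i\to Y$. In particular, $M_l(B)$ is an elementary subgroup of $M_n(Y)$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear from Lemma \ref{floor}. For $n>0$, the induction hypothesis shows that $M_{n-1}(Y)$ is hyperbolic and that all the elements $\alpha_*(u_i)$ with $i<n$ are non-trivial in it. So $M_n(Y)$ arises from $M_{n-1}(Y)$ by gluing surfaces along non-trivial elements, and the $\alpha_*(u_i)$ remain non-trivial in $M_n(Y)$. In the same way, $M_l(B)$ is hyperbolic.

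The presentation of $M_l(B)$ is part of that of $M_n(Y)$. Add the missing vertices first. Then add the missing indices $(i,\alpha,j)$ one at a time, in order of increasing $i$, each with its three generators and its relation. When $(i,\alpha,j)$ is added, the word $\alpha_*(u_i)$ only involves generators that are already present. It represents a non-trivial element of the current group, as it does so in $M_n(Y)$. So each step has the stated form, and Lemma \ref{floor} applies to it.
\end{proof}

For an arbitrary graph $X$, the presentation of $M(X)$ is the union of those of the groups $M_n(A)$, where $n\in\N$ and $A\subseteq X$ is finite. By the lemma, these groups form a directed system of elementary embeddings. We regard them as elementary subgroups of $M(X)$. Thus $M(X)$ is an elementary extension of $\Gamma=M_0(\emptyset)$ of cardinality $\max(|X|,\aleph_0)$, and every map $\iota_*\colon M(X)\to M(Y)$ is an elementary embedding.

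\subsection{The general case}
\label{choice}

We now choose $A_n$, $u_n$ and $k_n$.

\begin{defi}
A \emph{candidate of level $l$} consists of finite graphs $A$ and $B$ whose vertices are natural numbers, an integer $0\leq m\leq l$, and an injective homomorphism
\[
f\colon M_m(A)\to M_l(B)
\]
that is not conjugate to $\alpha_*$ for any embedding $\alpha\colon A\to B$.
\end{defi}

The candidates of level $l$ only depend on the choices with index less than $l$. There are countably many of them, since $M_m(A)$ is finitely generated. There is at least one: take $m=0$, let $A=B$ consist of one vertex $a$, and let $f$ fix $\Gamma$ and send $a$ to $a^2$. As soon as $M_l$ is defined, we enumerate the candidates of level $l$ by the natural numbers, allowing repetitions. In step $n=2^l(2p+1)-1$, we treat the $p$-th candidate of level $l$. Then $n\geq l$, and every candidate is treated in some step.

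Let $f\colon M_m(A)\to M_l(B)$ be the candidate of step $n$. Up to isomorphism over $B$, only finitely many graphs contain $B$ and have at most $|A|$ further vertices. Taking their union, disjointly outside $B$, we get a finite graph $C\supseteq B$ with the following property:
\begin{itemize}
\item[$(\ast)$] For every graph $Y\supseteq B$ and every embedding $\alpha\colon A\to Y$, the subgraph $B\cup\alpha(A)$ of $Y$ embeds into $C$ by a map that is the identity on $B$.
\end{itemize}

We claim that $f$, seen as a map to $M_l(C)$, is not conjugate to $\alpha_*$ for any embedding $\alpha\colon A\to C$. Suppose that it is. For each vertex $c$ of $C$, the form of the relations \eqref{relation} shows that there is a homomorphism $M_l(C)\to\Z$ sending $c$ to $1$ and all other generators to $0$. If $c\notin B$, it vanishes on $M_l(B)$, so $c$ is not conjugate into $M_l(B)$. Hence $\alpha(A)\subseteq B$. But then $f$ and $\alpha_*$ both map into the elementary subgroup $M_l(B)$ and are conjugate there, which contradicts the definition of a candidate.

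Proposition \ref{separating} now provides $h\in M_m(A)\setminus\{1\}$ such that
\begin{equation}
\label{notconjugate}
f(h)\text{ is not conjugate to }\alpha_*(h)^{\pm1}\text{ in }M_l(C)\text{ for any embedding }\alpha\colon A\to C.
\end{equation}
Each earlier step $i<n$ has produced two non-trivial elements $u_i$ and $w_i$ of hyperbolic groups. Choose $N_n\geq1$ such that none of these finitely many elements is an $N_n$-th power. We put
\[
A_n=A,\quad m_n=m,\quad u_n=h^{N_n},\quad w_n=f(u_n),\quad k_n=\nu_{M_l(B)}(w_n)+1 .
\]
The number $k_n$ is finite by Lemma \ref{finitelymany}. This completes step $n$, and with it the definition of $M$.

\begin{lem}
\label{destroyed}
Let $f\colon M_m(A)\to M_l(B)$ be the candidate of step $n$. For every graph $Y\supseteq B$, we have
\[
\nu_{M(Y)}(w_n)<k_n\leq\nu_{M(A)}(u_n).
\]
\end{lem}

\begin{proof}
The second inequality holds because $k_n$ surfaces are glued along $u_n$ in $M_{n+1}(A)$.

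For the first one, we begin by showing that $w_n$ is not conjugate in $M(Y)$ to $\alpha_*(u_i)^{\pm1}$, for any $i\in\N$ and any embedding $\alpha\colon A_i\to Y$. If $i<n$, then $w_n=f(h)^{N_n}$ is an $N_n$-th power and $\alpha_*(u_i)$ is not. If $i>n$, then $\alpha_*(u_i)$ is an $N_i$-th power and $w_n$ is not. Suppose that $i=n$ and that the two elements are conjugate. Then they are conjugate in the elementary subgroup $M_l(B\cup\alpha(A))$. By $(\ast)$, there is an embedding $\alpha'\colon A\to C$ such that $f(h)^{N_n}$ and $\alpha'_*(h)^{\pm N_n}$ are conjugate in $M_l(C)$. Since roots are unique, this contradicts \eqref{notconjugate}.

Now let $R$ be a page of $w_n$ in $M(Y)$. Being finitely generated, it lies in $M_{n'}(Y')$ for some $n'\geq l$ and some finite graph $Y'$ with $B\subseteq Y'\subseteq Y$. Consider the chain from $M_l(B)$ to $M_{n'}(Y')$ given by Lemma \ref{chain}. By the previous paragraph, Theorem \ref{nonewpages} applies to $w_n$ at each of its steps. Descending the chain, we find $R\leq M_l(B)$. So $\nu_{M(Y)}(w_n)=\nu_{M_l(B)}(w_n)=k_n-1$.
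\end{proof}

It follows that the maps which come from graphs can be recognised by counting pages.

\begin{defi}
Let $A$ be a finite graph whose vertices are natural numbers, and let $G$ be any group. An injective homomorphism $f\colon M_m(A)\to G$ is \emph{admissible} if $\nu_G(f(u_n))\geq k_n$ for all $n$ with $(m_n,A_n)=(m,A)$.
\end{defi}

\begin{prop}
\label{admissible}
Let $Y$ be any graph. For an injective homomorphism $f\colon M_m(A)\to M(Y)$, the following are equivalent:
\begin{enumerate}
\item $f$ is the restriction of $\ad_g\circ\,\alpha_*$ for some $g\in M(Y)$ and some embedding $\alpha\colon A\to Y$;
\item $f$ extends to an injective homomorphism $M(A)\to M(Y)$;
\item $f$ is admissible.
\end{enumerate}
\end{prop}

\begin{proof}
It is clear that 1 implies 2. That 2 implies 3 follows from \eqref{monotone} and the second inequality of Lemma \ref{destroyed}.

Assume that 1 fails. The image of $f$ lies in $M_l(B)$ for some $l\geq m$ and some finite $B\subseteq Y$. After renaming the vertices of $Y$, those of $B$ are natural numbers. Then $f$ is a candidate, so it is treated in some step $n$. We have $(m_n,A_n)=(m,A)$ and $f(u_n)=w_n$. By the first inequality of Lemma \ref{destroyed}, $f$ is not admissible.
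\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Only the last sentence of the theorem remains to be shown. Let $\varphi\colon M(X)\to M(Y)$ be an injective homomorphism. Take $m\in\N$ and a finite subgraph $A\subseteq X$. The restriction of $\varphi$ to $M_m(A)$ extends injectively to $M(A)$. Applying Proposition \ref{admissible} to an isomorphic copy of $A$, we see that this restriction is $\ad_g\circ\,\alpha_*$ for some $g\in M(Y)$ and some embedding $\alpha\colon A\to Y$.

In particular, $\varphi$ agrees with $\ad_g$ on $\Gamma$. The centraliser of $\Gamma$ in $M(Y)$ is trivial, so $g$ is determined by $\varphi$ and does not depend on $m$ or $A$. For each vertex $a$ of $A$, we then have $\alpha(a)=g^{-1}\varphi(a)g$. Hence all the embeddings $\alpha$ are restrictions of a single embedding $\iota\colon X\to Y$, which is determined by $\varphi$ as well. The groups $M_m(A)$ cover $M(X)$, so $\varphi=\ad_g\circ\,\iota_*$.
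\end{proof}

\begin{rem}
Every non-trivial element of $M(X)$ has cyclic centraliser. Indeed, a generator of its centraliser in some $M_n(A)$ is not a proper power in any larger group of the directed system, so it generates the centraliser there too. Thus the complexity of the groups $M(X)$ owes nothing to their abelian subgroups. For free $\Gamma$ and countable $X$, they belong to the class of models considered in \cite{KN24}.
\end{rem}

\section{Borel complexity and automorphisms}
\label{consequences}

Let $T$ be the complete theory of a hyperbolic group $\Gamma$, and let $M$ be the functor constructed from $\Gamma$. Taking $\Gamma$ free of rank two gives $T=T_{fg}$. Theorem \ref{B} has the following consequence: if $\ad_g\circ\,\iota_*\colon M(X)\to M(Y)$ is an isomorphism, then so is $\iota$. To see this, write the inverse as $\ad_{g'}\circ\,\kappa_*$. The two compositions are conjugate to $(\kappa\iota)_*$ and $(\iota\kappa)_*$, so the uniqueness statement shows that $\kappa$ is inverse to $\iota$.

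\begin{proof}[Proof of Theorem \ref{A}]
We first realise $M$ as a Borel map on graphs with vertex set $\N$. Consider the countable alphabet consisting of the generators of $\Gamma$, the natural numbers, and the symbols $x_\tau,y_\tau,t_\tau$, where $\tau=(n,\alpha,j)$, $1\leq j\leq k_n$ and $\alpha$ is an injective map from the vertices of $A_n$ to $\N$. Enumerate the words over this alphabet and its inverses. Each word involves only finitely many vertices. Whether it is a word in the generators of $M(X)$ depends only on the subgraph of $X$ on these vertices. By Lemma \ref{chain}, the same is true of whether it represents the trivial element. Listing the first word that represents each element, we identify $M(X)$ with a group on $\N$ whose multiplication table is a Borel function of $X$.

By Theorem \ref{B} and the observation above, $X\cong Y$ if and only if $M(X)\cong M(Y)$. So $M$ is a Borel reduction. Furthermore, $X$ embeds into $Y$ if and only if $M(X)$ embeds into $M(Y)$, and this is the case if and only if $M(X)$ embeds elementarily into $M(Y)$. The last two relations are analytic quasi-orders on the countable models of $T$, so they are complete by Fact \ref{graphs}.

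It remains to show that the reduction is faithful. Fix a graph $V$ with one vertex and a graph $E$ with two adjacent vertices, all of them natural numbers. Given a group $G$ on $\N$ and an injective homomorphism $\gamma\colon\Gamma\to G$, we define a graph $X(G,\gamma)$ as follows. Its vertices are the images of the vertex of $V$ under the admissible maps $M_0(V)\to G$ that extend $\gamma$. Two of them are adjacent if they are the images of the two vertices of $E$ under an admissible map $M_0(E)\to G$ that extends $\gamma$.

Let $\mathcal{B}$ be an invariant Borel set of graphs on $\N$. We claim that $G$ is isomorphic to a member of $M(\mathcal{B})$ if and only if there is a $\gamma$ such that $X=X(G,\gamma)$ satisfies the following conditions:
\begin{enumerate}
\item $X$ is infinite, and it belongs to $\mathcal{B}$ when its vertices are numbered in increasing order;
\item for each $m\in\N$ and each finite $A\subseteq X$, there is exactly one admissible map $M_m(A)\to G$ that extends $\gamma$ and sends each vertex of $A$ to itself;
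\item these maps are compatible with the inclusions between the groups $M_m(A)$, and their images cover $G$.
\end{enumerate}
If the conditions hold, the union of the maps in 2 is an isomorphism $M(X)\to G$. Conversely, let $G=M(Y)$ with $Y\in\mathcal{B}$ and let $\gamma$ be the inclusion. By Proposition \ref{admissible} and the triviality of the centraliser of $\Gamma$, the admissible maps $M_m(A)\to G$ that extend $\gamma$ are exactly the maps $\alpha_*$ for embeddings $\alpha\colon A\to Y$. Hence $X(G,\gamma)$ is a copy of $Y$ and the three conditions hold. This proves the claim.

The groups $\Gamma$, $S$ and $M_m(A)$ are finitely generated, so a homomorphism from one of them to $G$ is given by a finite tuple of natural numbers. Therefore all quantifiers in the definition of admissibility and in the claim range over countable sets. It follows that the closure of $M(\mathcal{B})$ under isomorphism is Borel.
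\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For any graph $X$, the map $\iota\mapsto\iota_*$ induces a homomorphism $\Aut(X)\to\Out(M(X))$. It is surjective by Theorem \ref{B} and the observation at the beginning of this section, and it is injective by the uniqueness statement of Theorem \ref{B}. So
\[
\Out(M(X))\cong\Aut(X).
\]
If the identity is the only self-embedding of $X$, then every injective endomorphism of $M(X)$ is an inner automorphism. As $M(X)$ is a model of $T$ of cardinality $\max(|X|,\aleph_0)$, both assertions now follow from Fact \ref{graphs}.
\end{proof}

\end{document}
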